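\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
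\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Harder's denominator problem for congruence subgroups of $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the denominator of every Eisenstein class of weight $k\ge3$ for every congruence subgroup of $\SL_2(\Z)$. No prime is excluded. For $\Gamma_0(N)$ and $\Gamma_1(N)$ with $N$ squarefree, the answer is the denominator of the Fourier expansions at the cusps; the case $N=1$ is Harder's theorem. This rule fails for general groups, and we identify the correction as the order of an explicit cohomology class of an open subgroup of $\SL_2(\Z_p)$. We deduce a higher weight form of the theorems of Kubert and Lang on modular units, and a formula for the denominators of Eisenstein eigenclasses in terms of Dirichlet $L$-values.
\end{abstract}

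\maketitle
\tableofcontents

\section{Introduction}

\subsection{The denominator of Eisenstein classes for congruence subgroups}\label{sec:intro}
Fix an integer $k\ge3$, put $n:=k-2$, and let $\cM$ be the module of homogeneous polynomials of degree $n$ in $\Z[x,y]$. Let $\Gamma$ be a congruence subgroup of $G:=\SL_2(\Z)$. We call an Eisenstein series $E$ of weight $k$ for $\Gamma$ \emph{rational} if the constant term $a_0(E|g)$ is rational for every $g\in G$. The Eichler--Shimura map identifies these series with the Eisenstein classes in $H^1(\Gamma\backslash\bH,\cM^\vee\otimes\Q)$. The values of the class of $E$ on $H_1(\Gamma\backslash\bH,\cM)$ form a finitely generated group $\Per_\Gamma(E)\subset\Q$. The \emph{denominator} $\Delta_\Gamma(E)$ is the least positive integer with
\[
\Delta_\Gamma(E)\Per_\Gamma(E)\subset\Z .
\]
For $\Gamma=G$, even $k$, and the series $E_k$ with constant term $1$, Harder \cite{Har} found that $\Delta_G(E_k)$ is the numerator of $\zeta(1-k)$. Bekki and Sakamoto gave a detailed proof in \cite[Theorem 2.13]{BS}. In this paper we compute $\Delta_\Gamma(E)$ for all $\Gamma$ and all $E$.

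Put $e(z):=\exp(2\pi iz)$, and write $f^\circ:=f-a_0(f)$ for a modular form $f$. A periodic function $\vp\colon\Z^2\to\C$ determines an Eisenstein series $E(\vp)$ with
\begin{equation}\label{eq:qexp}
E(\vp)^\circ=\frac1M\sum_{c,y\ge1}y^{k-1}\sum_{x\bmod M}\vp^\pm(x,y)\,e\Bigl(\frac{c(yz-x)}M\Bigr).
\end{equation}
Here $\vp^\pm(v):=\vp(v)+(-1)^k\vp(-v)$, and $M$ is any period of $\vp$ in $x$.

Fix a prime number $p$. Choose $N$ with $\Gamma\supset\Gamma(N)$, and then $r$, such that
\begin{equation}\label{eq:setup}
N=hm,\quad h\ge3\text{ is a power of }p,\quad p\nmid m,\quad p^r>(kN)^2,\quad p^r\equiv1\pmod m .
\end{equation}
Every rational Eisenstein series for $\Gamma$ has the form $E=E(\vp)$, where $\vp\colon(\Z/N)^2\to\Q$ vanishes on $p(\Z/N)^2$. Regarding vectors as columns, we set for $g\in G$
\[
u_g:=g(0,1),\qquad \vp_g(x,y):=\vp(g(p^rx,y)),\qquad E_g:=E(\vp_g).
\]
The series $E_g$ depend only on $E$ and $g\bmod N$. We call them the \emph{slices} of $E$.

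Suppose that all $E_g^\circ$ are $p$-integral, meaning that their Fourier coefficients are integral over $\Z_{(p)}$. Then $u_g\mapsto a_0(E_g)\bmod\Z_{(p)}$ extends to a locally constant function
\[
\rho_E\colon\cX:=\Z_p^2\smallsetminus p\Z_p^2\longrightarrow\Q_p/\Z_p .
\]
Let $K$ be the closure of $\Gamma$ in $\SL_2(\Z_p)$. Choose a vector $u_L\in\cX$ above each $L\in\PP^1(\Z/p^r)$. For $\gamma\in K$, let $u_L^\gamma$ be a scalar multiple of $\gamma u_{\gamma^{-1}L}$ which is congruent to $u_L$ modulo $p^r$. The formula
\begin{equation}\label{eq:c}
c_E(\gamma)(P):=\sum_{L\in\PP^1(\Z/p^r)}\rho_E(u_L)\,P(u_L)\,\frac{\det(u_L^\gamma,u_L)}{p^r}\qquad(P\in\cM)
\end{equation}
defines a continuous $1$-cocycle on $K$ (Lemma \ref{lem:rho}). Our main result is as follows.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a congruence subgroup, $E$ a rational Eisenstein series of weight $k\ge3$ for $\Gamma$, and $p$ a prime number.
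\begin{enumerate}
\item The following conditions are equivalent.
\begin{itemize}
\item[(a)] $E_g^\circ$ is $p$-integral for every $g\in G$.
\item[(b)] The function $\vp$ above can be chosen with values in $\Z_{(p)}$.
\item[(c)] $\Per_{\Gamma'}(E)\subset\Z_{(p)}$ for some congruence subgroup $\Gamma'\subset\Gamma$.
\end{itemize}
\item If they hold, then the $p$-part of $\Delta_\Gamma(E)$ is the order of the class
\[
[c_E]\in H^1(K,\Hom(\cM,\Q_p/\Z_p)).
\]
\end{enumerate}
\end{thm}

For arbitrary $E$, let $a\ge0$ be minimal such that $p^aE$ satisfies (a). Then the $p$-part of $\Delta_\Gamma(E)$ is $p^a$ times the order of $[c_{p^aE}]$. In particular, it depends on $\Gamma$ only through $K$.

\begin{rmk}
The problem in level one was also studied by Haberland and by Wang; see \cite[\S1]{BS} for the history. In higher level, Kaiser \cite{Kai} found the $\ell$-part of the denominators for $\Gamma_1(p)$ with a character when $\ell\nmid p(p-1)$, and Mahnkopf \cite{Mah} studied the classes for $\Gamma_1(p^e\ell)$. The integrality of smoothed Eisenstein classes (see \cite{Kin,BKL}) gives upper bounds in every level.

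In weight $2$, the problem amounts to the description of modular units. Kubert and Lang \cite[Chapters 3 and 4]{KL} showed that the Siegel functions generate these units up to $2$-torsion, and that the level of a product of Siegel functions is governed by quadratic congruences. Stevens \cite{Ste} described period lattices in weight $2$ for $\Gamma_1(N)$ by twisted $L$-values. Brunault \cite{Bru} has recently proposed a motivic analogue in higher weight of the cuspidal class group, which we do not consider here.
\end{rmk}

\subsection{Reformulation in terms of Fourier coefficients and congruences}
For the usual groups, Theorem \ref{thm:main} leads to criteria with no cohomology in them. Put $T:=\smat{1&1\\0&1}$. For $g\in G$, let $w_g$ be the least positive integer with $gT^{w_g}g^{-1}\in\Gamma$. We call the numbers $w_ga_0(E|g)$ the \emph{residues} of $E$.

\begin{thm}\label{thm:dR}
Suppose that $\Gamma\supset\Gamma_1(p)\cap\Gamma(m)$ for some $m$ prime to $p$. Then $\Per_\Gamma(E)\subset\Z_{(p)}$ if and only if $w_g\,E|g$ is $p$-integral for every $g\in G$.

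In particular, if $\Gamma\supset\Gamma_1(N)$ with $N$ squarefree, then $\Delta_\Gamma(E)$ is the least positive integer $\Delta$ such that all Fourier coefficients of all the series $\Delta w_g\,E|g$ are algebraic integers.
\end{thm}

The hypothesis of the first assertion holds whenever $p$ does not divide the level of $\Gamma$. For $\Gamma=G$, we find that $\Delta_G(E_k)$ is the denominator of $2/\zeta(1-k)$. The numerator of $\zeta(1-k)$ is odd, so this is Harder's theorem, which is not used in our proof.

The next result is a counterpart in weight $k$ of the theorems of Kubert and Lang.

\begin{thm}\label{thm:KL}
Let $E$ be a rational Eisenstein series of weight $k\ge3$ for $\Gamma$.
\begin{enumerate}
\item We have $\Per_{\Gamma'}(E)\subset\Z$ for some congruence subgroup $\Gamma'\subset\Gamma$ if and only if $E=E(\vp)$ for a periodic function $\vp\colon\Z^2\to\Z$.
\item Let $\Gamma=\Gamma(N)$ and $p\mid N$, with $4\mid N$ if $p=2$. Then $\Per_\Gamma(E)\subset\Z_{(p)}$ if and only if $E=E(\vp)$ for a function $\vp\colon(\Z/N)^2\to\Z_{(p)}$ which vanishes on $p(\Z/N)^2$ and satisfies
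\[
\sum_{0\le x,y<N}\vp(x,y)\,x^iy^j\in N\gcd(i,j)\,\Z_{(p)}\qquad(i,j\ge0,\ i+j=k).
\]
\item Let $\Gamma$ be $\Gamma(N)$, $\Gamma_1(N)$ or $\Gamma_0(N)$, and let $p\mid N$ with $p>k$. Then $\Per_\Gamma(E)\subset\Z_{(p)}$ if and only if $E$ satisfies condition \textup{(a)} and its residues lie in $\Z_{(p)}$.
\end{enumerate}
\end{thm}

\begin{rmk}
The criterion of Theorem \ref{thm:dR} is false for general $\Gamma$. Take $\Gamma=\Gamma(3)$ and $E=E_4/3$, so that $w_g\,E|g=E_4$ has integer coefficients for all $g$. The period of $E_4$ along the closed geodesic of $\gamma=\smat{2&1\\1&1}$ is $\pm\zeta_{\Q(\sqrt5)}(-1)/\zeta(-3)=\pm4$ (see \cite[\S9.2]{BS}). Since $\gamma^4\in\Gamma(3)$, we get $16/3\in\Per_\Gamma(E)$. In Theorem \ref{thm:KL}(2), this is detected by the congruence with $i=j=2$.
\end{rmk}

\subsection{Strategy of the proof of Theorem \ref{thm:main}}
There are four steps.
\begin{enumerate}
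\item[(I)] In \S\ref{sec:lattice} we prove that (a) and (b) are equivalent. We argue by induction on leading Fourier coefficients, as Kubert and Lang do for Siegel units.
\item[(II)] In \S\ref{sec:ordinary} we compute the periods of a slice modulo $p$, starting from their classical expression by generalized Dedekind sums (cf.\ Siegel \cite{Sie}). For a direct approach to integrality in level one, see O'Sullivan \cite{OS}.
\item[(III)] In \S\ref{sec:transfer} we cut $E$ into pieces indexed by $\PP^1(\Z/p^r)$, each of which is a translate of a slice. Adding up the pieces shows that the periods of $E$ modulo $\Z_{(p)}$ are given by $c_E$.
\item[(IV)] In \S\ref{sec:proof} we prove that (c) implies (b). A Kummer congruence takes us to weight $2$; this is an elementary form of the interpolation of Eisenstein classes by Siegel units \cite{Kin}. There we use, again following Kubert and Lang, the bounded denominators of modular functions.
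\end{enumerate}

\subsection{Application to Hecke eigenclasses}
Let $\chi,\psi$ be primitive Dirichlet characters of conductors $A,B$ with $\chi\psi(-1)=(-1)^k$. Let $E_{\chi,\psi}$ be the Eisenstein series for $\Gamma_1(AB)$ with
\[
E_{\chi,\psi}^\circ=\sum_{c,y\ge1}\chi(y)\psi(c)y^{k-1}e(cyz).
\]
Let $O$ be the ring of integers of $\Q(\chi,\psi)$, and let $\Res\subset\Per$ be the $O$-modules generated by the residues and by the periods of $E_{\chi,\psi}$. The denominator of the eigenclass is the ideal
\[
\Delta(\chi,\psi):=\{a\in O\mid a\Per\subset\Res\}.
\]
With $\mathfrak g$ denoting the Gauss sum, put
\[
\cR:=\frac{(k-1)!}{(2\pi i)^k}(AB)^{k-1}\mathfrak g(\chi)\mathfrak g(\bar\psi)\sum_{t\ge1}\frac{\bar\chi(t)\psi(t)}{t^k}\in\Q(\chi,\psi).
\]
If $\gcd(A,B)=1$, the functional equation shows that $\cR$ is $\frac12L(1-k,\chi\bar\psi)$ times a root of unity.

\begin{thm}\label{thm:eigen}
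The ideal $\Delta(\chi,\psi)$ is the numerator of $\cR$, with one possible exception: if $A>1$ and $B>1$ are powers of the same prime $p$ and $\frac12L(1-k,\chi\bar\psi)$ is not $p$-integral, then the equality is only asserted away from $p$. In particular, if $\gcd(A,B)=1$, then
\[
\Delta(\chi,\psi)=\text{the numerator of }\tfrac12L(1-k,\chi\bar\psi).
\]
\end{thm}

The equality can really fail in the exceptional case (Remark \ref{rmk:exception}). The denominator is then still given by Theorem \ref{thm:main}, but we do not work out a closed formula for it.

\section{Preliminaries and the Eisenstein classes}

We keep $p,N,h,m,r$ as in \eqref{eq:setup}. Put $R:=\Z_{(p)}$, $S:=\smat{0&-1\\1&0}$ and $q^\nu:=e(\nu z)$, and let $p^\kappa$ be the largest power of $p$ not exceeding $k$. Functions on $\Z$ or $\Z^2$ are extended by zero to $\Q$ or $\Q^2$. A Fourier series $f$ is \emph{divisible by} $a\in\Q^\times$ if $f/a$ is $p$-integral.

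\subsection{Cycles and periods}
A \emph{cycle} for $\Gamma$ is a finite family $(\gamma_i,P_i)$ in $\Gamma\times\cM$ with $\sum_i(P_i\circ\gamma_i-P_i)=0$. It defines the class $\sum_i\{\tau,\gamma_i\tau\}\otimes P_i$ in $H_1(\Gamma\backslash\bH,\cM)$. Every class arises in this way, because $H_1(\Gamma,\cM)$ surjects onto this group. Thus $\Per_\Gamma(E)$ is the set of \emph{periods}
\[
\sum_i\int_\tau^{\gamma_i\tau}E(z)P_i(z,1)\,dz .
\]
The period along $(gT^{w_g}g^{-1},y^n\circ g^{-1})$ is the residue $w_ga_0(E|g)$. By the Manin--Drinfeld principle, all periods of a rational Eisenstein series are rational (see \cite{Har}, and \cite{Sah} for an explicit treatment).

\subsection{The series $E(\vp)$}
For a periodic function $\vp$ on $\Z^2$ and $\mu\in\Q^2$, let $\hat\vp(\mu)$ be the mean value of $\vp(x,y)e(-\mu_1x-\mu_2y)$. Define
\begin{equation}\label{eq:def}
E(\vp)(z):=\frac{(k-1)!}{(-2\pi i)^k}\sum_{\mu\in\Q^2\smallsetminus\{0\}}\frac{\hat\vp(\mu)}{(\mu_1z+\mu_2)^k}.
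\end{equation}
For $\gamma\in G$ and a nonzero integer $\lambda$, the definition gives
\begin{equation}\label{eq:equiv}
E(\vp)|\gamma=E(\vp\circ\gamma),\qquad E(\vp(\cdot/\lambda))=\lambda^nE(\vp).
\end{equation}
For a periodic function $F$ on $\Z$, put $L(s,F):=\sum_{y\ge1}F(y)y^{-s}$. The Lipschitz formula yields \eqref{eq:qexp}, together with
\begin{equation}\label{eq:a0}
a_0(E(\vp))=L\Bigl(1-k,\ y\mapsto\frac1M\sum_{x\bmod M}\vp(x,y)\Bigr).
\end{equation}

\begin{lem}\label{lem:pres}\
\begin{enumerate}
\item Every rational Eisenstein series for $\Gamma(N)$ is $E(\vp)$ for a $\Q$-valued function $\vp$ of period $N$ which vanishes on $p\Z^2$.
\item On the space of $\Q$-valued periodic functions vanishing on $p\Z^2$, the kernel of $\vp\mapsto E(\vp)$ is spanned by the functions $\vp(\cdot/\lambda)-\lambda^n\vp$, with $\vp$ in this space and $p\nmid\lambda$.
\item If $\vp$ is periodic and $R$-valued, then $E(\vp)=E(\vp')$ for a periodic $R$-valued $\vp'$ vanishing on $p\Z^2$.
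\end{enumerate}
\end{lem}

\begin{proof}
For (2) and (3) we enlarge $N$, so that all functions considered have period $N$. For a prime $\ell\mid N$, put $t_\ell\vp:=\ell^n\vp(\ell\,\cdot)$. The eigenvalues of $\vp\mapsto\vp(\ell\,\cdot)$ are zero or roots of unity, and $n\ge1$. Hence $1-t_\ell$ is invertible over $\Q$, and $1-t_p$ is invertible over $R$. Put $\psi:=(1-t_\ell)^{-1}\vp$ and $\pi_\ell\vp:=\psi\one_{\Z^2\smallsetminus\ell\Z^2}$. Then
\[
\vp-\pi_\ell\vp=\psi'(\cdot/\ell)-\ell^n\psi',\qquad\psi':=\psi(\ell\,\cdot),
\]
so $E(\pi_\ell\vp)=E(\vp)$. This proves (3).

The operator $\pi_\ell$ preserves the property of vanishing on $\ell'\Z^2$ for $\ell'\neq\ell$. Applying all $\pi_\ell$ and the relation with $\lambda=-1$, we can move $\vp$ into the space $W$ of functions of parity $(-1)^k$ supported on the elements of order $N$ in $(\Z/N)^2$. The dimension of $W$ is the number of cusps of $\Gamma(N)$. By Hecke's theory \cite[\S4.2]{DS}, the series \eqref{eq:def} span the space of Eisenstein series for $\Gamma(N)$, this space has the same dimension, and its elements are determined by their constant terms. So $W$ maps isomorphically onto it, and rational functions correspond to rational series by \eqref{eq:equiv} and \eqref{eq:a0}. This gives (1). It also gives (2), since $\pi_p$ is not needed if $\vp$ already vanishes on $p\Z^2$.
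\end{proof}

We also need weight $2$. If $\psi$ is $\Q$-valued of period $M$ and $\psi(0)=0$, define $E^{(2)}(\psi)$ by \eqref{eq:qexp} and \eqref{eq:a0} with $k=2$. In terms of the Siegel functions $g_a$ of \cite[Chapter 2]{KL}, we have
\[
E^{(2)}(\psi)=-\sum_{(x,y)\bmod M}\psi(x,y)\,q\frac{d}{dq}\log g_{(y/M,-x/M)} .
\]
Hence $E^{(2)}(\psi)$ is a modular form of weight $2$ with rational periods, and $E^{(2)}(\psi)|\gamma=E^{(2)}(\psi\circ\gamma)$.

\subsection{Cones and slices}
A \emph{cone} is the inverse image in $\cX$ of a subset of some $\PP^1(\Z/p^s)$. Let $C$ be a cone and let $E=E(\vp)$, with $\vp$ vanishing on $p\Z^2$. By Lemma \ref{lem:pres}(2), the series
\[
E\one_C:=E(\vp\one_C)
\]
depends only on $E$. For a power $t$ of $p$, put $\Omega(t):=\{(x,y)\in\cX : p\nmid y,\ t\mid x\}$, and put $\Omega:=\Omega(1)$.

We call a periodic function \emph{ordinary} if it vanishes for $p\mid y$ and has a period in $x$ which is prime to $p$. If $\vp$ is ordinary and $R$-valued, then $E(\vp)^\circ$ is $p$-integral by \eqref{eq:qexp}. For an ordinary $\Q$-valued $\vp$, the expansions \eqref{eq:qexp} and \eqref{eq:a0} also give
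\begin{equation}\label{eq:zoom}
t\,E(\vp\one_{\Omega(t)})(tz)=E\bigl((x,y)\mapsto\vp(tx,y)\bigr)(z).
\end{equation}
The Fourier series on the right is a Galois conjugate of $E(\vp)$. It equals $E(\vp)$ if $\vp$ has period $N$ and $t=p^r$. The same holds in weight $2$.

Now let $E=E(\vp)$ be as in Lemma \ref{lem:pres}(1). The functions $\vp_g$ are ordinary of period $N$, and they depend only on $g\bmod m$ and $u_g\bmod h$. Viewed on $\widehat\Z^2$, the function $\vp_g$ is obtained from $\vp\circ g$ by setting the $p$-component of $x$ equal to zero. So it does not depend on $N$ or $r$. Comparing the underlying functions, we find
\begin{equation}\label{eq:slice}
E_g=\sum_{j\bmod h}(E|gT^{-mj})\one_{T^{mj}\Omega(h)} .
\end{equation}
Therefore $E_g$ is independent of the choice of $\vp$. Moreover, for a power $t$ of $p$,
\begin{equation}\label{eq:slice2}
(E|g)\one_{\Omega(t)}=E_g\one_{\Omega(t)}\qquad\text{if $E|g$ is invariant under $T^{tm}$.}
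\end{equation}

\subsection{Kummer congruences}
Let $F\colon\Z\to\Q$ have period $hM$ with $p\nmid M$. We say that $F$ is \emph{balanced} if its mean value on each residue class modulo $h$ is zero. Fix a function $\eta\colon\Z\to\Z$ of period $h$ with $\eta(y)\equiv y^n\pmod h$. The following facts are standard.

\begin{lem}\label{lem:kummer}\
\begin{enumerate}
\item If $F$ is $R$-valued, then $L(1-j,F)\in(hp^\kappa)^{-1}R$ for $1\le j\le k$.
\item If $F(0)=0$, then $L(-j,F(\cdot/d))=\sgn(d)d^jL(-j,F)$ for $j\ge0$ and every integer $d\ne0$.
\item If $F$ is $R$-valued and balanced, then $L(-j,F)\in R$ for $j\ge0$, and $L(-n,F)\equiv L(0,\eta F)\pmod{hR}$.
\end{enumerate}
\end{lem}

\begin{proof}
Claims (1) and (2) follow from
\[
L(1-j,F)=-\frac{(hM)^{j-1}}j\sum_{y=1}^{hM}F(y)B_j\Bigl(\frac y{hM}\Bigr),
\]
the von Staudt--Clausen theorem, and $B_j(1-t)=(-1)^jB_j(t)$. In (3), the polynomial $\sum_{y=1}^{hM}F(y)t^y$ is divisible by $1-t^h$. Thus $G_F:=\sum_{y\ge1}F(y)t^y$ lies in $R[t,1/D]$, where $D:=1+t^h+\dots+t^{h(M-1)}$. The number $L(-j,F)$ is the value of $(t\frac d{dt})^jG_F$ at $t=1$, and $D(1)=M$ is a unit. Finally, $(t\frac d{dt})^nG_F-G_{\eta F}$ has Taylor coefficients in $hR$, so it lies in $hR[t,1/D]$.
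\end{proof}

\section{The lattice $\cL$}\label{sec:lattice}

Let $\cL$ be the $R$-module of all $E(\vp)$, where $\vp$ is $R$-valued of period $N$ and vanishes on $p\Z^2$. It is stable under $G$, and under multiplication by $\one_C$ for cones $C$ defined modulo $h$. For $m'\mid m$, let $\cO_{m'}$ be the module of ordinary $R$-valued functions of period $hm'$. It is stable under $\Gamma_0(h)$.

\begin{lem}\label{lem:leading}
Let $\vp\in\cO_m$. If $(E(\vp)|g)^\circ$ is divisible by $p$ for all $g\in\Gamma_0(h)$, then $E(\vp)\in pE(\cO_m)$.
\end{lem}

\begin{proof}
For $m'\mid m$, let $V_{m'}$ be the set of elements of order $m'$ in $(\Z/m')^2$. Consider the map
\[
\Lambda_{m'}\colon f\longmapsto\Bigl(\sum_{x\bmod m'}f(g(x,1))e(-x/m')\Bigr)_{g\in\SL_2(\Z/m')}
\]
from $\F_p$-valued functions on $V_{m'}$ to families in $\Z[e(1/m')]/p$. We first show that its kernel is spanned by functions which factor through $V_{m'/\ell}$ for some prime $\ell\mid m'$. By the Chinese remainder theorem, $\Lambda_{m'}$ is the tensor product over $\F_p$ of the analogous maps for the prime powers $\ell^a\,\|\,m'$. So we may assume that $m'=\ell^a$. If $f$ is in the kernel, then the shape of the $\ell^a$-th cyclotomic polynomial gives
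\[
f(v+\ell^{a-1}w)=f(v)\qquad\text{whenever }\det(w,v)=1 .
\]
For $v$ in a fixed class modulo $\ell$, these $w$ generate $\F_\ell^2$. Hence $f$ has period $\ell^{a-1}$ if $a\ge2$. If $a=1$, then $f$ is constant on each affine line missing the origin, so it is constant.

Suppose now that the lemma is false. Write
\[
E(\vp)\equiv\sum_{m''\mid m,\ m''\le m'}E(\vp^{(m'')})\pmod{pE(\cO_m)},\qquad\vp^{(m'')}\in\cO_{m''},
\]
with $m'\mid m$ as small as possible, and put $\psi:=\vp^{(m')}$. We view $\psi$ as a function $\psi(t;v)$ of $t=y\bmod h\in(\Z/h)^\times$ and $v\in(\Z/m')^2$. For $g=\smat{a&b\\c&d}\in\Gamma_0(h)$, only $\psi$ contributes to the coefficient of $q^{1/m'}$ in the translate of this sum by $g$. That coefficient is
\[
\frac1{m'}\sum_{x\bmod m'}\psi^\pm(d;g(x,1))e(-x/m').
\]
Thus each $\psi^\pm(t;\cdot)$, restricted to $V_{m'}$ and reduced modulo $p$, is killed by $\Lambda_{m'}$.

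Since $h\ge3$, we can write $(\Z/h)^\times=\Sigma\sqcup-\Sigma$, and then $E(\psi)=E(\one_\Sigma(t)\psi^\pm)$. By the first paragraph, $\one_\Sigma(t)\psi^\pm$ is congruent modulo $p$ to a sum of elements of $\cO_{m'/\ell}$ and of elements of $\cO_{m'}$ supported on $\ell\Z^2$, for primes $\ell\mid m'$. The latter have the form $\psi'(\cdot/\ell)$ with $\psi'\in\cO_{m'/\ell}$. By \eqref{eq:equiv}, we get $E(\psi)\in\sum_{\ell\mid m'}E(\cO_{m'/\ell})+pE(\cO_m)$. This contradicts the minimality of $m'$ if $m'>1$, and our assumption if $m'=1$.
\end{proof}

\begin{prop}\label{prop:lattice}
For a rational Eisenstein series $E$ for $\Gamma(N)$, the following are equivalent.
\begin{enumerate}
\item $E=E(\vp)$ for an $R$-valued function $\vp$ of some period.
\item $E_g^\circ$ is $p$-integral for all $g\in G$.
\item $E\in\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (1). Lemma \ref{lem:pres}(3) shows that (1) implies (2), since the functions $\vp_g$ are ordinary. Assume (2). For $\delta\in\Gamma_0(h)$, the series $E_g|\delta$ is again a slice of $E$. We have $p^aE_g\in E(\cO_m)$ for some $a\ge0$, and Lemma \ref{lem:leading} allows us to lower $a$ to $0$. By \eqref{eq:slice2},
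\[
E\one_{g\Omega(h)}=(E_g\one_{\Omega(h)})|g^{-1}\in\cL .
\]
Summing over $\PP^1(\Z/h)$ gives (3).
\end{proof}

\section{Periods}

\subsection{Regularized integrals}
Consider sums of differential forms $\omega=f(z)P(z,1)\,dz$, where $f$ is a modular form of weight $k$ for some congruence subgroup and $P\in\cM\otimes\C$. They are preserved by pull-back under $\mathrm{GL}_2^+(\Q)$. For $\gamma$ in this group, put
\begin{align*}
I(\omega,\tau)&:=a_0(f)\int_0^\tau P(z,1)\,dz-\int_\tau^{i\infty}f^\circ(z)P(z,1)\,dz,\\
\Psi(\gamma,\omega)&:=\re\bigl(I(\omega,\gamma\tau)-I(\gamma^*\omega,\tau)\bigr).
\end{align*}
The number $\Psi(\gamma,\omega)$ is independent of $\tau$, and
\begin{equation}\label{eq:cocycle}
\Psi(\gamma\delta,\omega)=\Psi(\gamma,\omega)+\Psi(\delta,\gamma^*\omega).
\end{equation}
The period of a rational Eisenstein series $E$ along a cycle $(\gamma_i,P_i)$ is real, so it equals $\sum_i\Psi(\gamma_i,EP_i(z,1)dz)$. For an upper triangular matrix $\beta$, and for $0\le j\le n$, we have
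\begin{equation}\label{eq:values}
\Psi(\beta,\omega)=\re\Bigl(a_0(f)\int_0^{\beta(0)}P(z,1)\,dz\Bigr),\qquad
\Psi(S,fz^jdz)=-\re\frac{j!\,L(f,j+1)}{(-2\pi i)^{j+1}} .
\end{equation}
Here $L(f,s):=\sum_{\nu>0}a_\nu\nu^{-s}$ for $f=\sum a_\nu q^\nu$, and the second formula is Hecke's integral representation of $L(f,s)$.

\subsection{Periods of ordinary series}\label{sec:ordinary}
Let $\bar B_j$ be the periodic Bernoulli functions, with $\bar B_1(0)=0$. Take $\vp\in\cO_m$ and $\gamma=\smat{a&b\\c&d}\in\Gamma_0(p^r)$. Define a function of period $N|d|$ by
\[
F_{\vp,\gamma}(y):=\sum_{x\bmod m}\vp(x,y)\bar B_1\Bigl(\frac{x-by/d}m\Bigr)-\sgn(d)\sum_{x\bmod m}(\vp\circ\gamma)(x,y/d)\bar B_1\Bigl(\frac xm\Bigr).
\]

\begin{prop}\label{prop:ordinary}
Let $P\in\cM$ satisfy $P\equiv\alpha y^n\pmod{p^r}$ with $\alpha\in\Z$, and put $\omega:=E(\vp)P(z,1)dz$. Then $\Psi(\gamma,\omega)$ is rational, and
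\[
\Psi(\gamma,\omega)\equiv\alpha\Bigl(a_0(E(\vp))\frac bd+L(-n,F_{\vp,\gamma})\Bigr)\pmod{pR}.
\]
The same holds for $\omega=E^{(2)}(\vp)dz$, with $\alpha=1$ and $n$ replaced by $0$.
\end{prop}

\begin{proof}
The proof is the same in both weights. Put $f:=E(\vp)$, $T^\xi:=\smat{1&\xi\\0&1}$ and $D(\xi,\omega):=\Psi(S,(T^\xi)^*\omega)$. Applying \eqref{eq:cocycle} and \eqref{eq:values} to the identity $\gamma S\smat{1/d&c\\0&d}=T^{b/d}S$, we obtain
\begin{equation}\label{eq:four}
\begin{split}
\Psi(\gamma,\omega)={}&a_0(f)\int_0^{b/d}P(z,1)\,dz+D(b/d,\omega)-D(0,\gamma^*\omega)\\
&-a_0(f|\gamma S)\int_0^{c/d}(P\circ\gamma S)(z,1)\,dz .
\end{split}
\end{equation}
Let $\xi\in R$ and put $\theta:=(x-\xi y)/m$. By \eqref{eq:qexp},
\[
L(f(\cdot+\xi),s)=m^{s-1}\sum_{y\ge1}y^{k-1-s}\sum_{x\bmod m}\vp^\pm(x,y)\sum_{\nu\ge1}\frac{e(-\nu\theta)}{\nu^s}.
\]
We multiply by $j!(-2\pi i)^{-j-1}$, take real parts for real $s$, and continue to $s=j+1$. The innermost sum then gives $-\bar B_{j+1}(\theta)/(2j+2)$. The two halves of $\vp^\pm$ contribute equally, by Lemma \ref{lem:kummer}(2) with $d=-1$. Writing $P(z+\xi,1)=\sum_jP_jz^j$, we find
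\[
D(\xi,\omega)=\sum_{j=0}^n\frac{P_jm^j}{j+1}\,L\Bigl(j-n,\ y\mapsto\sum_{x\bmod m}\vp(x,y)\bar B_{j+1}(\theta)\Bigr).
\]
Since $\theta\in R$, we have $\bar B_{j+1}(\theta)\in p^{-1}R$. So the coefficient of $P_j$ lies in $(hp^\kappa)^{-2}R$ by Lemma \ref{lem:kummer}(1). By \eqref{eq:setup}, we have $p^r(hp^\kappa)^{-2}\in pR$. Hence, modulo $pR$, we may replace $P$ by $\alpha y^n$ in $D(b/d,\omega)$, and $P\circ\gamma$ by $\alpha d^ny^n$ in $D(0,\gamma^*\omega)$. By Lemma \ref{lem:kummer}(2), the difference of these two terms becomes $\alpha L(-n,F_{\vp,\gamma})$.

By \eqref{eq:a0}, we have $a_0(f)\in(hp^\kappa)^{-1}R$ and $a_0(f|\gamma S)\in(h^2p^\kappa)^{-1}R$. The first integral in \eqref{eq:four} is $\alpha b/d$ modulo $p^{r-\kappa}R$, and the second lies in $p^rR$. This completes the proof.
\end{proof}

Put $\sigma_\vp(y):=\sum_{x\bmod m}\vp(x,y)$ and
\[
\varepsilon(\vp,\gamma):=\tfrac12\bigl(L(-n,\sigma_\vp)-d^{n+1}L(-n,\sigma_{\vp\circ\gamma})\bigr).
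\]

\begin{lem}\label{lem:balanced}
The function $2F_{\vp,\gamma}$ is $R$-valued and balanced. Moreover, $\varepsilon(\vp,\gamma)\in\frac12R$, and $L(-n,F_{\vp,\gamma})\equiv\varepsilon(\vp,\gamma)\pmod R$.
\end{lem}

\begin{proof}
We use the notation $\vp(t;v)$ from the proof of Lemma \ref{lem:leading}. Sum each of the two terms of $F_{\vp,\gamma}$ over the $y$ modulo $N|d|$ with $y\equiv t\pmod h$. For the first term, we use $\gcd(bh,d)=1$ and $\sum_{j\bmod d}\bar B_1(\theta+j/d)=\sgn(d)\bar B_1(d\theta)$. For the second term, we make the substitution $v\mapsto\gamma^{-1}v$. Both sums are equal to
\[
\sgn(d)\sum_{(x,y)\in(\Z/m)^2}\vp(t;(x,y))\bar B_1\Bigl(\frac{dx-by}m\Bigr).
\]
So $F_{\vp,\gamma}$ is balanced. The same substitution shows that $F^*:=\frac12(\sigma_\vp-|d|\sigma_{\vp\circ\gamma}(\cdot/d))$ is balanced.

For $\theta\in R$, we have $\bar B_1(\theta)\equiv\frac12+\frac12\one_\Z(\theta)\pmod R$. The term $\frac12\one_\Z$ contributes $\frac12\vp(by/d,y)$ to each of the two sums defining $F_{\vp,\gamma}$, so these contributions cancel modulo $R$. Since $p\nmid d$, it follows that $F_{\vp,\gamma}-F^*$ is $R$-valued. We have $L(-n,F^*)=\varepsilon(\vp,\gamma)$ by Lemma \ref{lem:kummer}(2). It remains to apply Lemma \ref{lem:kummer}(3) to $2F^*$ and to $F_{\vp,\gamma}-F^*$.
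\end{proof}

\subsection{The local cocycle}
Let $E=E(\vp)\in\cL$ be invariant under $\Gamma$, where $\vp$ is $R$-valued of period $N$ and vanishes on $p\Z^2$. Let $\bar\vp(u)$ be the mean value of $\vp$ on the class of $u$ modulo $h$.

\begin{lem}\label{lem:rho}\
\begin{enumerate}
\item The function $\rho_E$ is well defined, and $\rho_E(u)=L(1-k,y\mapsto\bar\vp(yu))\bmod R$. It has period $h$, is killed by $hp^\kappa$, and is invariant under $K$. It satisfies $\rho_E(\lambda u)=\lambda^{-k}\rho_E(u)$ for $\lambda\in\Z_p^\times$.
\item The map $c_E$ is continuous, and $c_E(\gamma\delta)(P)=c_E(\gamma)(P)+c_E(\delta)(P\circ\gamma)$. Its class does not depend on the vectors $u_L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $m^{-1}\sigma_{\vp_g}(y)-\bar\vp(yu_g)$ is balanced. So the formula follows from \eqref{eq:a0} and Lemma \ref{lem:kummer}(3). It gives the period and the bound on the order. The invariance follows from $(E|\gamma)_g=E_{\gamma g}$. For the homogeneity, we may assume that $\lambda$ is a positive integer. Put $F(y):=\bar\vp(y\lambda u)$. Then $\lambda F(y/\lambda)-\bar\vp(yu)$ is balanced, and therefore $\rho_E(u)=\lambda^k\rho_E(\lambda u)$.

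(2) For $u,u'\in\cX$ above the same point of $\PP^1(\Z/p^r)$, rescale $u'$ so that $u'\equiv u\pmod{p^r}$, and put $\langle u,u'\rangle_P:=\rho_E(u)P(u)\det(u',u)/p^r$. The function $\rho_EP$ has period $p^r$, is killed by $p^r$, and is homogeneous of degree $-2$. So the symbol depends only on the lines through $u$ and $u'$. It satisfies
\[
\langle u,u'\rangle_P+\langle u',u''\rangle_P=\langle u,u''\rangle_P,\qquad\langle\gamma u,\gamma u'\rangle_P=\langle u,u'\rangle_{P\circ\gamma}\quad(\gamma\in K),
\]
the first because $\det(u''-u',u'-u)\in p^{2r}\Z_p$. Since $c_E(\gamma)(P)=\sum_L\langle u_L,\gamma u_{\gamma^{-1}L}\rangle_P$, the claims follow.
\end{proof}

\subsection{Summation over $\PP^1(\Z/p^r)$}\label{sec:transfer}
We keep $E$ and $\vp$ as above. Put
\[
\cG:=\{T^{mj}\mid0\le j<p^r\}\cup\{ST^{pmj}\mid0\le j<p^{r-1}\}.
\]
The vectors $u_g$ with $g\in\cG$ represent $\PP^1(\Z/p^r)$, and we use them in \eqref{eq:c}. Put $\alpha_g:=g\smat{p^r&0\\0&1}$. Given $\gamma\in\Gamma$ and $g\in\cG$, there is a unique $g'\in\cG$ with $\gamma g'\Omega(p^r)=g\Omega(p^r)$. Then
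\[
\delta_g:=\alpha_g^{-1}\gamma\alpha_{g'}=\begin{pmatrix}*&b_g\\ *&d_g\end{pmatrix}\in\Gamma_0(p^r),
\]
and we may take $b_g/d_g$ for the last factor in \eqref{eq:c}. Define
\[
\Theta(\gamma)(P):=\sum_{g\in\cG}\Psi\bigl(\delta_g,E_g\cdot(P\circ\alpha_g)(z,1)dz\bigr).
\]
Since $P\circ\alpha_g\equiv P(u_g)y^n\pmod{p^r}$, Proposition \ref{prop:ordinary} shows that $\Theta(\gamma)(P)\in\Q$ and that
\begin{equation}\label{eq:Theta}
\Theta(\gamma)(P)\equiv\sum_{g\in\cG}P(u_g)\Bigl(a_0(E_g)\frac{b_g}{d_g}+L(-n,F_{\vp_g,\delta_g})\Bigr)\pmod{pR}.
\end{equation}

\begin{prop}\label{prop:transfer}
The period of $E$ along a cycle $(\gamma_i,P_i)$ is equal to $\sum_i\Theta(\gamma_i)(P_i)$. Its image in $\Q/R=\Q_p/\Z_p$ is $\sum_ic_E(\gamma_i)(P_i)$.
\end{prop}

\begin{proof}
Put $\omega_g(P):=(E\one_{g\Omega(p^r)})P(z,1)dz$. These forms add up to $EP(z,1)dz$, and $\gamma^*\omega_g(P)=\omega_{g'}(P\circ\gamma)$. By \eqref{eq:slice2} and \eqref{eq:zoom}, we have $\alpha_g^*\omega_g(P)=E_g\cdot(P\circ\alpha_g)(z,1)dz$. Applying \eqref{eq:cocycle} to $\gamma\alpha_{g'}=\alpha_g\delta_g$ and summing over $g$, we get
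\[
\Psi(\gamma,EP(z,1)dz)=\Theta(\gamma)(P)+\lambda(P)-\lambda(P\circ\gamma),\qquad\lambda(P):=\sum_{g\in\cG}\Psi(\alpha_g,\omega_g(P)).
\]
This proves the first claim.

By \eqref{eq:Theta} and Lemma \ref{lem:balanced}, the second claim follows if $\sum_gP(u_g)\varepsilon(\vp_g,\delta_g)\in R$. This is clear for odd $p$. For $p=2$, put $t:=2hp^\kappa<p^r$, and group the elements of $\cG$ by the image of $u_g$ in $\PP^1(\Z/t)$. Within a group, both $g$ and $g'$ are constant modulo $tm$. Therefore $\vp_g$, the function $\vp_g\circ\delta_g=\vp_{\gamma g'}$, the class $d_g\bmod t$ and the class $P(u_g)\bmod2$ are constant. By Lemma \ref{lem:kummer}(1), the terms in a group are all equal in $\frac12R/R$. Their number $p^r/t$ is even, so their sum vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to modular units}
For an $R$-valued function $\psi$ on $\Z^2$ of period $M$, consider the formal product
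\[
U(\psi):=\prod_{y\ge1}\prod_{x\bmod M}\bigl(1-e(-x/M)q^{y/M}\bigr)^{\psi(x,y)+\psi(-x,-y)} .
\]
It is a $p$-integral series with constant term $1$. The series $-q\frac d{dq}\log U(\psi)$ is the right hand side of \eqref{eq:qexp} for $k=2$. In particular, $U(\psi)$ does not depend on $M$.

\begin{lem}\label{lem:unit}
Let $\vp$ be $R$-valued of period $N$ and vanish on $p\Z^2$. Suppose that $\Per_{\Gamma'}(E(\vp))\subset pR$ for some congruence subgroup $\Gamma'\subset\Gamma(N)$. Let $P\in\cM$, and let $\psi$ be a periodic $R$-valued function with $\psi\equiv\vp P\pmod p$. Then $U(\psi)^{1/p}$ is $p$-integral.
\end{lem}

\begin{proof}
The conclusion depends only on $\psi$ modulo $p$. So we may take
\[
\psi:=\sum_{g\in\cG}P(u_g)\,\bigl(\eta(y)\vp_g\one_{\Omega(p^r)}\bigr)\circ g^{-1}.
\]
We use \S\ref{sec:transfer} for the group $\Gamma(N)$. By the hypothesis and Proposition \ref{prop:transfer}, the rule $P'\circ\gamma-P'\mapsto\Theta(\gamma)(P')$, for $\gamma\in\Gamma'$ and $P'\in\cM$, defines a homomorphism from a subgroup of $\cM$ to $\Q/pR$. This subgroup is free, so the homomorphism is induced by a linear map $\cM\to\Q$. Hence $\Theta(\gamma)(P)\in pR$ for all $\gamma$ in $\Gamma'':=\Gamma'\cap\Gamma(p^s)$, if $s$ is large.

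For such $\gamma$ we have $g'=g$ and $p^{s-r}\mid b_g$. After increasing $s$, the terms containing $b_g/d_g$ in Proposition \ref{prop:ordinary} lie in $pR$, in weight $k$ and in weight $2$. Note that $F_{\eta\vp_g,\delta_g}=\eta F_{\vp_g,\delta_g}$, and that $h/2\in pR$. By \eqref{eq:Theta}, Lemma \ref{lem:kummer}(3) for $2F_{\vp_g,\delta_g}$, Proposition \ref{prop:ordinary} in weight $2$, and \eqref{eq:zoom}, we obtain modulo $pR$
\begin{align*}
0\equiv\Theta(\gamma)(P)&\equiv\sum_gP(u_g)L(0,F_{\eta\vp_g,\delta_g})\\
&\equiv\sum_gP(u_g)\Psi(\delta_g,E^{(2)}(\eta\vp_g)dz)=\int_\tau^{\gamma\tau}E^{(2)}(\psi)\,dz .
\end{align*}

The group $\Gamma''$ is finitely generated. After multiplying $\psi$ by an integer prime to $p$, which is harmless, we may assume that all these integrals lie in $p\Z$. Then
\[
f:=q^{-a_0(E^{(2)}(\psi))/p}\,U(\psi)^{1/p}
\]
is a modular function for $\Gamma''$. It is holomorphic on $\bH$, and its Fourier coefficients lie in a cyclotomic field. Multiplying $f$ by a power of the discriminant function gives a cusp form. Cusp forms for a principal congruence subgroup have a basis with integer coefficients \cite[Theorem 3.52]{Shi}. So the coefficients of $U(\psi)^{1/p}$ have bounded denominators. At each prime above $p$, the Gauss norm is multiplicative on such series, and $U(\psi)$ has norm $1$. Hence $U(\psi)^{1/p}$ has norm $1$ as well.
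\end{proof}

\begin{prop}\label{prop:saturated}
Let $V$ be the group of all $E\in\cL$ such that $\Per_{\Gamma'}(E)\subset pR$ for some congruence subgroup $\Gamma'\subset\Gamma(N)$. Then $V=p\cL$.
\end{prop}

\begin{proof}
For $E\in\cL$, the continuous cocycle $c_E$ vanishes near $1$. So $p\cL\subset V$ by Proposition \ref{prop:transfer}. The group $V$ is stable under $G$. It suffices to prove that $V\one_\Omega\subset p\cL$. Indeed, we then also have $V\one_{S\Omega}\subset p\cL$, and $E=E\one_\Omega+(E\one_{S\Omega})\one_{\cX\smallsetminus\Omega}$.

Suppose that the $\F_p$-vector space $(V\one_\Omega+p\cL)/p\cL$ is nonzero. The matrix $T^m$ acts on it with order dividing $h$, so it fixes a nonzero vector. Let this be the class of $E\one_\Omega$, with $E=E(\vp)\in V$. By \eqref{eq:slice}, we have $E\one_\Omega\equiv E_1\pmod{p\cL}$. Changing $E$ by an element of $p\cL$, we may therefore assume that $\vp':=\vp\one_\Omega$ lies in $\cO_m$.

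Let $g\in\Gamma_0(h)$. Apply Lemma \ref{lem:unit} to $\vp\circ g$, with $P=y^n$ and $\psi=\eta(y)(\vp'\circ g)$. This is allowed because $n\ge1$. As $\psi$ is ordinary, $U(\psi)^{1/p}$ is a series in $q^{1/m}$, so its logarithmic derivative is $p$-integral. Thus $E^{(2)}(\psi)^\circ$ is divisible by $p$. By \eqref{eq:qexp}, this series is congruent to $(E(\vp')|g)^\circ$ modulo $p$. Now Lemma \ref{lem:leading} gives $E\one_\Omega=E(\vp')\in p\cL$, which is a contradiction.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (a) and (b) are equivalent by Proposition \ref{prop:lattice}. They imply (c) because $p\cL\subset V$. Assume (c), and take $a\ge0$ minimal with $p^aE\in\cL$. If $a>0$, then $p^aE\in V=p\cL$, contrary to minimality. So (b) holds.

Now let $E\in\cL$. By Proposition \ref{prop:transfer}, we have $\Per_\Gamma(E)\subset R$ if and only if $c_E$ vanishes on all cycles for $\Gamma$. Since $\Q_p/\Z_p$ is divisible, this means that there is $\lambda\in\Hom(\cM,\Q_p/\Z_p)$ with $c_E(\gamma)(P)=\lambda(P\circ\gamma-P)$ for all $\gamma\in\Gamma$ and $P\in\cM$. By continuity, this is equivalent to $[c_E]=0$. Applying this to the multiples $p^aE$ proves (2).
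\end{proof}

\section{Proofs of Theorems \ref{thm:dR} and \ref{thm:KL}}

\subsection{Fourier coefficients at the cusps}

\begin{lem}\label{lem:width}
Let $E\in\cL$ be invariant under $T^w$. Then $wE^\circ$ is $p$-integral, and $w(E\one_{\cX\smallsetminus\Omega})^\circ$ is divisible by $p$.
\end{lem}

\begin{proof}
We may assume that $w=tm$ with $t\mid h$. Write $E=E(\vp)$ as in the definition of $\cL$. By \eqref{eq:qexp}, the contribution of the cone $\{h\mid y\}$ to $E^\circ$ is divisible by $h^n$.

Let $p^j<h$. The cone $\{\ord_py=j\}$ is a disjoint union of cones $C=\{x/y\in\tau+h\Z_p\}$, which $T^w$ permutes in orbits of length $h/t$. The function $\vp\one_C$ has period $p^jN$ in $x$. So $(E\one_C)^\circ$ is divisible by $p^{jn}/h$, by \eqref{eq:qexp}. The contribution of the orbit of $C$ is $\sum_{i\bmod h/t}(E\one_C)|T^{wi}$, which is $h/t$ times a subseries of $E\one_C$. Its nonconstant part is therefore divisible by $p^{jn}/t$. Both claims follow.
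\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dR}]
If $\Per_\Gamma(E)\subset R$, then the residues lie in $R$, and $E\in\cL$ by Theorem \ref{thm:main}. So $w_gE|g$ is $p$-integral by Lemma \ref{lem:width}.

For the converse, put $\Gamma':=\Gamma_1(p)\cap\Gamma(m)$. We have $w_g\mid m$ for $g\in\Gamma_0(p)$, and $w_g\mid pm$ for all $g$. Call an Eisenstein series $E'$ for $\Gamma'$ \emph{small} if $(E'|g)^\circ$ is divisible by $p$ for $g\in\Gamma_0(p)$ and is $p$-integral for all $g$. By Lemma \ref{lem:width}, the $\Gamma'$-invariant elements of $p\cL$ are small.

We claim that every small $E'\in\cL$ lies in $p\cL$. For $g\in\Gamma_0(p)$, we have $E'_g=(E'|g)\one_\Omega$ by \eqref{eq:slice2}. Hence $(E'_g)^\circ\equiv(E'|g)^\circ\equiv0\pmod p$ by Lemma \ref{lem:width}. Every nonzero slice of $E'\one_\Omega$ is one of these $E'_g$. So $E'\one_\Omega\in p\cL$ by Proposition \ref{prop:lattice}, and $E'':=E'-E'\one_\Omega$ is small. If $u_g\in\Omega$, then $E''_g=0$. If $u_g\notin\Omega$, then \eqref{eq:slice2} gives
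\[
E''|g=(E''|g)\one_{\Omega(p)}=E''_g\one_{\Omega(p)},
\]
and \eqref{eq:zoom} shows that $(E''_g)^\circ$ is divisible by $p$. Thus $E''\in p\cL$, which proves the claim.

Suppose that all $w_gE|g$ are $p$-integral. Then $p^aE$ is small for every $a\ge1$, so the claim gives $E\in\cL$. It remains to show that $\rho_E=0$. The group $K$ contains $\smat{1&\Z_p\\0&1}$ and $\smat{1&0\\p\Z_p&1}$. So the values of $\rho_E$ on $\Omega$ are unit multiples of $\rho_0:=\rho_E(0,1)$, and its other values are unit multiples of $\rho_\infty:=\rho_E(1,0)$. The periods along the cycles $(T^m,y^n)$ and $(\smat{1&0\\pm&1},x^n)$ are multiples of residues, so they lie in $R$. We evaluate \eqref{eq:c} on these cycles, using the vectors $(mj,1)$ and $(1,pmj)$. This gives
\[
m\rho_0\in p\Z_p\rho_\infty,\qquad m\rho_\infty\in\Z_p\rho_0 .
\]
Hence $\rho_0=\rho_\infty=0$, and Theorem \ref{thm:main} completes the proof.
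\end{proof}

\subsection{The cocycle on a principal congruence subgroup}
Let $K(h)$ be the kernel of $\SL_2(\Z_p)\to\SL_2(\Z/h)$, and put $\cM_p:=\cM\otimes\Z_p$. We now allow cycles in $K\times\cM_p$. As in the proof of Theorem \ref{thm:main}, a continuous cocycle is a coboundary if and only if it vanishes on all cycles whose matrices lie in a given set of topological generators of $K$. In particular, $[c_E]$ is independent of $r$, by Proposition \ref{prop:transfer}.

The group $K(h)$ is topologically generated by the matrices $\exp Z$ with $Z\in h\,\mathfrak{sl}_2(\Z_p)$. Let $\partial_Z$ be the derivative along the vector field $v\mapsto Zv$, and put
\[
\widetilde P:=\int_0^1P\circ\exp(sZ)\,ds=\sum_{j\ge0}\frac{\partial_Z^jP}{(j+1)!}.
\]
As $h\ge3$, we have $h^j/(j+1)!\in p\Z_p$ for $j\ge1$. So $P\mapsto\widetilde P$ is an automorphism of $\cM_p$ which is the identity modulo $p$. Also $P\circ\exp Z-P=\partial_Z\widetilde P$. Hence $(\exp Z_i,P_i)$ is a cycle if and only if the vector field $J(v):=\sum_i\widetilde P_i(v)Z_iv$ has divergence zero. In that case
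\[
J=(\partial_yQ,-\partial_xQ),\qquad kQ(v)=\det(J(v),v),
\]
for a unique form $Q$ of degree $k$ over $\Q_p$. Since $n\ge1$, the products of $\cM_p$ with the fields $(y,0)$, $(x,-y)$, $(0,x)$ span all homogeneous vector fields of degree $n+1$ over $\Z_p$. So the forms $Q$ which occur are exactly the $\Z_p$-linear combinations of
\begin{equation}\label{eq:Q}
h\,x^iy^j/\gcd(i,j)\qquad(i+j=k).
\end{equation}

\begin{lem}\label{lem:area}
Let $E=E(\vp)\in\cL$ be as in Lemma \ref{lem:rho}, and put $\vartheta(w):=w_1+w_2+w_1w_2$. For a cycle as above, we have in $\Q_p/\Z_p$
\[
\sum_ic_E(\exp Z_i)(P_i)=\sum_{v\bmod h}\bar\vp(v)\Bigl(-\frac{Q(v)}{h^2}+\frac12\sum_iP_i(v)\,\vartheta\Bigl(\frac{Z_iv}h\Bigr)\Bigr).
\]
\end{lem}

This is an analogue of the transformation law of the Klein forms \cite[Chapter 2]{KL}.

\begin{proof}
Both sides are linear in $\bar\vp$ and equivariant under $\SL_2(\Z_p)$, since $\vartheta(w)$ is even exactly when $w\equiv0\pmod2$. So we may assume that $\bar\vp$ is the characteristic function of the class of $v=(0,1)$. Then $\rho_E$ is supported on $\Omega(h)$. For $\tau\in h\Z_p$, Lemma \ref{lem:rho} gives
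\[
\rho_E(\tau,1)=-\frac{h^{k-1}}kB_k\Bigl(\frac1h\Bigr)\equiv\rho_0:=-\frac1{kh}+\frac12\pmod{\Z_p}.
\]
Here and below we use that $h^{j-1}B_j/j\in\Z_p$ for $j\ge2$.

Let $\mathcal V(f):=\lim_{s\to\infty}p^{-s}\sum_{0\le t<p^s}f(t)$ be the Volkenborn integral, so that $\mathcal V(t^b)=B_b$. Let $\Phi_i$ be a primitive of $P_i(z,1)$, and put $\gamma_i:=\exp Z_i$. We compute \eqref{eq:c} with the vectors $(ht,1)$, $0\le t<p^r/h$. If $\tau'\equiv\tau\pmod{p^r}$, then $P_i(\tau,1)(\tau'-\tau)\equiv\Phi_i(\tau')-\Phi_i(\tau)\pmod{p^{2r-\kappa}}$. Letting $r\to\infty$, we see that the left hand side of the lemma is
\begin{equation}\label{eq:volk}
\frac{\rho_0}h\,\mathcal V\Bigl(\sum_i\bigl(\Phi_i(\gamma_i(ht))-\Phi_i(ht)\bigr)\Bigr).
\end{equation}

Put $H_i(u):=\det(Z_iu,u)$ and $u_{i,s}:=\exp(sZ_i)(ht,1)$, and let $y_{i,s}$ be the second coordinate of $u_{i,s}$. Differentiating along the flow gives
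\[
\Phi_i(\gamma_i(ht))-\Phi_i(ht)=H_i(ht,1)\int_0^1P_i(u_{i,s})\,y_{i,s}^{-k}\,ds .
\]
The sum over $i$ is therefore $k(Q(ht,1)+Q'(t))$, where
\[
Q'(t):=\int_0^1\sum_iH_i(ht,1)P_i(u_{i,s})\frac{y_{i,s}^{-k}-1}k\,ds .
\]
The series $(y^{-k}-1)/k$ is an integral combination of the divided powers $(y-1)^j/j!$ with $j\ge1$. So the coefficient of $s^at^b$ in the integrand vanishes for $a=0$, and lies in $(h^{1+a+b}/a!)\Z_p$ for $a\ge1$. For $a\geq 1$, we have $h^{1+a+b}B_b/(a+1)!\in h^2\Z_p$ unless $(a,b)=(1,0)$. Writing $Z_iv=h(w_{i1},w_{i2})$, we obtain
\[
\mathcal V\bigl(Q(ht,1)+Q'(t)\bigr)\equiv Q(v)-\frac h2\partial_xQ(v)-\frac{h^2}2\sum_iP_i(v)w_{i1}w_{i2}\pmod{h^2\Z_p}.
\]
Multiply this by $k\rho_0/h=-h^{-2}+k/(2h)$. Then \eqref{eq:volk} becomes, modulo $\Z_p$,
\[
-\frac{Q(v)}{h^2}+\frac{kQ(v)+\partial_xQ(v)}{2h}+\frac12\sum_iP_i(v)w_{i1}w_{i2}.
\]
The lemma follows, because $(kQ(v),-\partial_xQ(v))=J(v)\equiv h\sum_iP_i(v)(w_{i1},w_{i2})\pmod{ph}$.
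\end{proof}

We record one more fact. If $p\nmid k$ and $i+j=n$, then $i+1$ or $j+1$ is prime to $p$. Hence the images of $y\partial_x$ and $x\partial_y$ span $\cM_p$, and
\begin{equation}\label{eq:coinv}
\sum_{\gamma\in K(h)}\{P\circ\gamma-P\mid P\in\cM_p\}=h\cM_p\qquad\text{if }p\nmid k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
(1) Let $\cL_\Z$ be the group of all $E(\vp)$ with $\vp$ periodic and $\Z$-valued. If $\Per_{\Gamma'}(E)\subset\Z$, then $E\in\cL_\Z\otimes\Z_{(p)}$ for every $p$ by Theorem \ref{thm:main}, so $E\in\cL_\Z$. Conversely, let $E\in\cL_\Z$. By Proposition \ref{prop:lattice} and Theorem \ref{thm:main}, condition (c) holds for each of the finitely many primes dividing $\Delta_\Gamma(E)$. We take the intersection of the resulting subgroups.

(2) Here $K=K(h)$. By Theorem \ref{thm:main}, we may assume that $E=E(\vp)\in\cL$, and we must show that $[c_E]=0$ is equivalent to the stated congruences. The value of $x^iy^j/\gcd(i,j)$ modulo $h\Z_p$ depends only on $(x,y)$ modulo $h$. By \eqref{eq:Q}, the congruences therefore say that $\sum_v\bar\vp(v)Q(v)\in h^2\Z_p$ for every cycle. For odd $p$, Lemma \ref{lem:area} finishes the proof.

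Let $p=2$, so that $4\mid h$. By Lemma \ref{lem:area}, each of the two conditions implies that $\sum_v\bar\vp(v)x^iy^j$ is even for $i+j=k$. Using $x^k$, $y^k$ and $x^{k-1}y$, we see that $\bar\vp$ has even sum over each class modulo $2$. So the terms with $\vartheta$ in Lemma \ref{lem:area} add up to zero, and the two conditions are again equivalent.

(3) The necessity follows from Theorem \ref{thm:main}. Let $E\in\cL$ have residues in $R$. For $g\in G$ and $l:=y\circ g^{-1}$, the cycle $(gT^Ng^{-1},l^n)$ has $Q=Nl^k/k$, and $c_E$ vanishes on it. Since $p>k$, the powers $l^k$ span all forms of degree $k$ over $\Z_p$. By Lemma \ref{lem:area}, the class $[c_E]$ is trivial on $K(h)$. This settles the case of $\Gamma(N)$.

In the other two cases, represent $[c_E]$ by a cocycle $c$ which vanishes on $K(h)$. Its values are $K(h)$-invariant, so they lie in $\Hom(\cM/h\cM,\Q_p/\Z_p)$ by \eqref{eq:coinv}. As $n<p$, the kernel of $P\mapsto P\circ T-P$ on $\cM/h\cM$ is spanned by $y^n$, and the cokernel is spanned by $x^n$. We have $c(T)(y^n)=0$, since this is the class of a residue. So $c(T)(P)=\lambda(P\circ T-P)$ for some $\lambda\in\Hom(\cM/h\cM,\Q_p/\Z_p)$. After subtracting the coboundary of $\lambda$, the cocycle $c$ vanishes on the closure $K_1$ of $\Gamma_1(N)$. For $\Gamma_0(N)$, it then comes from the abelian group $K/K_1$ and takes values in the dual of the above cokernel. If $\zeta\in\Z_p^\times$ has order $p-1$, then $\smat{\zeta&0\\0&\zeta^{-1}}$ acts on this dual by $\zeta^n\not\equiv1\pmod p$. Hence $[c]=0$.
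\end{proof}

\section{Application to Hecke eigenclasses}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Put $\vp(x,y):=\bar\psi(x)\chi(y/B)$ and $\xi:=\chi\bar\psi$. By \eqref{eq:qexp},
\[
E:=\tfrac12E(\vp)=\psi(-1)B^n\mathfrak g(\bar\psi)E_{\chi,\psi}.
\]
Rescaling does not change $\Delta(\chi,\psi)$, so we compute $\Res$ and $\Per$ for $E$.

By \eqref{eq:def}, we have
\[
E=\frac{(k-1)!}{(2\pi i)^k}\,\frac{(AB)^{k-1}\mathfrak g(\chi)\mathfrak g(\bar\psi)}{2B}\sum_{(c,d)\ne(0,0)}\frac{\psi(c)\bar\chi(d)}{(Acz+d)^k}.
\]
Let $g\in G$ have first column $(\alpha,\beta)$. The constant term of $E|g$ comes from the pairs with $(Ac,d)\in\Z(-\beta,\alpha)$. It vanishes unless $A\mid\beta$ and $\gcd(\beta/A,B)=1$. In that case it is $\psi(-\beta/A)\bar\chi(\alpha)\cR/B$, and $w_g=B$. Hence $\cR\in\Q(\chi,\psi)$ and $\Res=O\cR$. It remains to prove that $\Per=O+O\cR$ after tensoring with $\Z_{(p)}$, for each non-exceptional $p$.

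Fix $p$, and let $m$ be the prime-to-$p$ part of $AB$. Let $\mathfrak a$ be a fractional ideal of $O\otimes R$, with $R$-basis $(a_i)$. We can write $E=\sum_ia_iE^i$ with unique rational Eisenstein series $E^i$. Then $\Per\subset\mathfrak a$ if and only if the periods of all $E^i$ lie in $R$. So Theorem \ref{thm:main} applies with coefficients in $\mathfrak a$.

Write $\vp=\vp'\vp''$. Here $\vp''(x,y)=\bar\psi''(x)\chi''(y/B'')$ is formed from the prime-to-$p$ parts of $\psi,\chi,B$, and the period of $\vp'$ is a power of $p$. If $p\mid AB$, then $\vp'$ vanishes on $p\Z^2$. Otherwise we replace $\vp'=1$ by $(1-p^n\xi(p))^{-1}\one_\cX$, which does not change $E$. In both cases the nonzero values of $\vp'$ are units at $p$, and $\vp'(yu)=\xi'(y)\vp'(u)$ for $p\nmid y$, where $\xi'$ is the $p$-part of $\xi$. For $g\equiv1\pmod m$, we get
\begin{equation}\label{eq:eigenslice}
E_g=\tfrac12\vp'(u_g)\,E\bigl(\xi'(y)\one_\Omega\vp''\bigr).
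\end{equation}
The coefficient of $q$ in this series is $\vp'(u_g)B''^n\mathfrak g(\bar\psi'')$ times a root of unity. For suitable $g$ it is a unit at $p$. By Theorem \ref{thm:main}(1), this gives $1\in\Per\otimes R$.

For the other inclusion, write $\cX=\Sigma\sqcup-\Sigma$ with $\Sigma$ defined modulo $h$. Then $E=E(\one_\Sigma\vp'\vp'')$, so condition (b) holds with coefficients in $O\otimes R$. If $m>1$, then $\vp''$ has mean value zero, and $\rho_E=0$ by Lemma \ref{lem:rho}. So $\Per\otimes R=O\otimes R$, and this module contains $\cR$.

If $m=1$, then \eqref{eq:eigenslice} shows that the constant terms of all slices are $p$-integral multiples of $\frac12L(1-k,\xi)$. By Theorem \ref{thm:main}(2),
\[
(O+O\cR)\otimes R\subset\Per\otimes R\subset\bigl(O+O\cdot\tfrac12L(1-k,\xi)\bigr)\otimes R .
\]
The outer terms agree if $A=1$, if $B=1$, or if $\frac12L(1-k,\xi)$ is $p$-integral. This proves the theorem.
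\end{proof}

\begin{rmk}\label{rmk:exception}
The exception in Theorem \ref{thm:eigen} cannot be removed. Take $p=5$ and $k=27$, and fix an embedding $\Q(i)\subset\Q_5$. Let $\psi$ be the Teichm\"uller character and $\chi=\psi^2$, so that $A=B=5$ and $\xi=\psi$. The number $\rho_0:=\frac12L(-26,\psi)$ has valuation $-1$. The number $\cR$ is $\pm5^{26}\rho_0$ times a Jacobi sum, so it is $5$-integral. We show that nevertheless $[c_E]\ne0$, so that $\Per\neq O+O\cR$.

The function $\rho_E$ is supported on the lines through $(1,5t)$ with $t\in\Z_5^\times$, and $\rho_E(1,5t)=\chi(t)\rho_0$. Therefore $c_E(\gamma)(P)=\rho_0P(1,0)\nu(\gamma)$ for a homomorphism $\nu\colon K\to\F_5$ which does not depend on the $u_L$. The group $K$ is topologically generated by $T$ and $\smat{1&0\\25&1}$. Each of these matrices has a single orbit on the points $(1:5t)\in\PP^1(\Z/5^r)$ with $t$ in a given nonzero class modulo $5$. Choosing the $u_L$ along these orbits gives
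\[
\nu(T)=\sum_{t\bmod5}\chi(t)t^2=-1,\qquad\nu\smat{1&0\\25&1}=-\sum_{t\bmod5}\chi(t)=0 .
\]
So $\nu\smat{a&b\\c&d}=-b$, and $c_E$ vanishes on $K(25)$. If $c_E$ were the coboundary of $\lambda$, then $\lambda$ would kill $25\cM$ by \eqref{eq:coinv}. But $P=(x^5-xy^4)^5$ satisfies $P\circ T\equiv P\pmod{25}$, while $c_E(T)(P)=-\rho_0\ne0$.
\end{rmk}

\begin{thebibliography}{BKL18}

\bibitem[BKL18]{BKL}
A.~Beilinson, G.~Kings, and A.~Levin, \emph{Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields}, Math. Ann. \textbf{371} (2018), 1449--1495.

\bibitem[Bru26]{Bru}
F.~Brunault, \emph{Bernoulli determinants and cuspidal subgroups}, Preprint, arXiv:2607.13536, 2026.

\bibitem[BS25]{BS}
H.~Bekki and R.~Sakamoto, \emph{Harder's denominator problem for $\SL_2(\Z)$ and its applications}, Essent. Number Theory \textbf{4} (2025), no.~2, 251--326; arXiv:2403.05800.

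\bibitem[DS05]{DS}
F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics, vol.~228, Springer, 2005.

\bibitem[Har25]{Har}
G.~Harder, \emph{Cohomology of arithmetic groups}, Springer Monographs in Mathematics, Springer, 2025.

\bibitem[Kai90]{Kai}
C.~Kaiser, \emph{Die Nenner von Eisensteinklassen f\"ur gewisse Kongruenzgruppen}, Diploma thesis, Universit\"at Bonn, 1990.

\bibitem[Kin15]{Kin}
G.~Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, The Bloch--Kato conjecture for the Riemann zeta function, London Math. Soc. Lecture Note Ser., vol.~418, Cambridge Univ. Press, 2015, pp.~239--296.

\bibitem[KL81]{KL}
D.~S. Kubert and S.~Lang, \emph{Modular units}, Grundlehren der mathematischen Wissenschaften, vol.~244, Springer, 1981.

\bibitem[Mah00]{Mah}
J.~Mahnkopf, \emph{Eisenstein cohomology and the construction of $p$-adic analytic $L$-functions}, Compositio Math. \textbf{124} (2000), 253--304.

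\bibitem[O'S23]{OS}
C.~O'Sullivan, \emph{Integrality of the higher Rademacher symbols}, Preprint, arXiv:2306.08831, 2023.

\bibitem[Sah24]{Sah}
S.~Sahu, \emph{Rationality of the periods of Eisenstein series}, Preprint, arXiv:2410.20385, 2024.

\bibitem[Shi71]{Shi}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Iwanami Shoten and Princeton Univ. Press, 1971.

\bibitem[Sie68]{Sie}
C.~L. Siegel, \emph{Bernoullische Polynome und quadratische Zahlk\"orper}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1968), 7--38.

\bibitem[Ste85]{Ste}
G.~Stevens, \emph{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{291} (1985), 519--550.

\end{thebibliography}
\end{document}
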